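\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand\R{\mathbb{R}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\sech{sech}

\title[Non-flat conformal blow-up]{A short construction of non-flat conformal blow-up for the 1D critical nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martel and Naumkin constructed solutions of the quintic Schr\"odinger equation on the line that blow up at the conformal rate and leave the profile $|x|+i\kappa x^2$ near the blow-up point. We give a much shorter construction, with two modulation parameters and no topological argument. It also determines the phase of the bubble. This phase contains a term $\mu\log|t|$, with $\mu\neq0$, which is missing from the original statement.
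\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the $L^2$ critical equation
\begin{equation}\label{nls}
i\partial_tu+\partial_x^2u+|u|^4u=0,\qquad x\in\R .
\end{equation}
Its solutions conserve the mass $\int|u|^2$ and the energy $E(u)=\frac12\int|\partial_xu|^2-\frac16\int|u|^6$. The equation is locally well posed in $H^1$, and a solution continues as long as its $H^1$ norm stays bounded \cite{Caz}. The ground state $Q(x)=3^{1/4}\sech^{1/2}(2x)$ satisfies $Q''+Q^5=Q$ and $E(Q)=0$. Data in $H^1$ with less mass than $Q$ give global solutions \cite{W83}.

The pseudo-conformal transformation
\begin{equation}\label{pc}
u(t,x)=|t|^{-\frac12}e^{\frac{ix^2}{4t}}v(s,y),\qquad s=-\frac1t,\quad y=\frac{x}{|t|},
\end{equation}
preserves the $L^2$ norm and sends solutions $v$ of \eqref{nls} for $s>0$ to solutions $u$ for $t<0$. The image of $e^{is}Q$ is
\begin{equation}\label{S}
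S(t,x)=|t|^{-\frac12}e^{\frac{ix^2}{4t}}e^{-\frac it}Q\Bigl(\frac xt\Bigr).
\end{equation}
It blows up at the conformal rate $\|\partial_xS(t)\|_{L^2}\sim\|Q'\|_{L^2}/|t|$. Up to symmetries, no other $H^1$ solution with this mass blows up \cite{Me93}. For slightly larger masses, the following is known.
\begin{description}
\item[Rates] Blow-up occurs either at the log-log rate or at least at the conformal rate \cite{Ra}.
\item[Profiles] Once a modulated bubble is removed, the solution converges in $L^2$ to a function $r_*$, the blow-up profile \cite{MR2}.
\item[Flat profiles] Small, smooth, decaying functions that vanish to high order at $0$ occur as profiles at the conformal rate \cite{BW}; see also \cite{KS,MRS}.
\item[A non-flat profile] Martel and Naumkin \cite{MN} obtained, at the conformal rate, a profile equal to $|x|+i\kappa x^2$ near $0$.
\end{description}
We give a new proof of the last result, in the following form.

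\begin{theorem}\label{thm}
There are constants $\kappa<0$ and $C>0$ such that the following holds with $\mu=8\kappa/\|xQ\|_{L^2}^2$. For every $\delta\in(0,1)$, equation \eqref{nls} has a solution $u\in\mathcal C([-\tau,0),H^1(\R))$, for some $\tau>0$, that blows up at time $0$ and satisfies
\begin{gather}
\lim_{t\uparrow0}|t|\,\|\partial_xu(t)\|_{L^2}=\|Q'\|_{L^2},\label{thm0}\\
\lim_{t\uparrow0}\bigl\{u(t)-|t|^{i\mu}S(t)\bigr\}
=\lim_{t\uparrow0}\Bigl\{u(t)-|t|^{i\mu}\frac{e^{-\frac it}}{|t|^{\frac12}}Q\Bigl(\frac xt\Bigr)\Bigr\}=r_*\quad\text{in }L^2(\R).\label{thm1}
\end{gather}
Here $r_*\in H^1(\R)$, $\|r_*\|_{L^2}\le C\delta^{3/2}$, and $r_*(x)=|x|+i\kappa x^2$ for $|x|<\delta$.
\end{theorem}

\begin{remark}[The phase]\label{rk:phase}
Theorem \ref{thm} agrees with \cite[Theorem 1]{MN} except for the phase of the bubble, which is printed there as $1/t$. We do not prove the statement with that phase. We correct it in two ways.

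First, the sign is a misprint: the function called $S$ in \cite{MN} is the complex conjugate of the solution \eqref{S}.

Second, the factor $|t|^{i\mu}$ is new, and the argument of \cite{MN} does not exclude it. In the proof of Proposition 7.1 there, the phase $\gamma$ is said to differ from its asserted value by $O(|t|^{3/4})$. The estimates invoked are $|\gamma-\sigma|\le\sigma^{-7/4}$ and $|t+\sigma^{-1}|\lesssim\sigma^{-7/4}$, where $\sigma$ is the rescaled time. They give only $\gamma=|t|^{-1}+O(|t|^{-1/4})$.

The logarithm is not an artefact of our construction. Proposition \ref{rigid} shows that $u-S$ has \emph{no} limit in $L^2$ for any solution that stays within $|t|^{7/4}$ of the approximate solution, in the sense of Section \ref{S:boot}. For comparison, the remainder in \cite{MN} is smaller, of size $t^2$. We make no claim about solutions outside this regime.
\end{remark}

\begin{remark}
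The proof gives every profile $r_*(x)=e^{i\kappa|x|}z_0(|x|)$ with $z_0$ odd, $z_0\in H^4$, $x^4z_0\in L^2$ and $z_0'(0)=1$. No smallness is needed. An extension of this kind is anticipated in \cite[Remark 1.3]{MN}.
\end{remark}

\subsection*{Sketch of the proof}
We work with the unknown $v$ of \eqref{pc}, so the bubble is a soliton of width $\lambda\approx1$. At the edge of its continuous spectrum, the linearized equation has an even solution $(\phi,\psi)$ with $\phi(y)\approx|y|+c$. We take an exact \emph{odd} solution $w$ of \eqref{nls} and use $w(s,\phi(y))$ as the radiation. Away from the soliton this is already a solution, so corrections are needed only for $|y|\lesssim\sqrt s$.

We modulate only the scale and the phase. The conserved energy $E(u)$ gives a linear differential system of Euler type for $\lambda$, which we integrate explicitly. It also controls the negative direction of the linearized energy. One energy estimate then bounds the remainder.

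The following formal picture, not used in the proof, explains the constants. Let $m=\|xQ\|_{L^2}^2$. The radiation vanishes at $|x|=-c|t|$, so it sees the bubble as a pair of moving walls. A Galilean boost brings one wall to rest, which gives $\kappa=c/2$. Because the walls do work, the energy outside them is $E(r_*)-c|t|$. A bubble of width $l(t)$ has energy $\frac m8\dot l^2$. Conservation of energy gives $l\approx|t|(1+\frac{2c}m|t|)$, and the phase is $\int l^{-2}dt\approx|t|^{-1}+\frac{4c}m\log|t|$.

Several ideas are borrowed. The pair $(\phi,\psi)$ and its role as the source of the profile $|x|$ are due to Martel and Naumkin \cite{MN}. Working after the transformation \eqref{pc}, with an exact solution as the radiation, comes from Bourgain and Wang \cite{BW}. Using the energy to eliminate the component along $Q$ is the local virial argument of Merle and Rapha\"el \cite{MR1}. The backward construction by compactness follows \cite{Me90}, and the energy functional is of the type used in \cite{RS,MRS}. The absence of a threshold resonance is due to Perelman \cite{Pe}. We reprove it for even functions in the appendix, together with $c<0$, using an identity from \cite{CGNT}. No result of \cite{MN} is used.

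\subsection*{Notation}
Let $f(u)=|u|^4u$, $F(u)=\frac16|u|^6$ and
\[
f'(u)h=3|u|^4h+2|u|^2u^2\bar h,\qquad N(u,h)=f(u+h)-f(u)-f'(u)h .
\]
We write $\la u,h\ra=\Re\int u\bar h$, $\la y\ra=(1+y^2)^{1/2}$, $\Lambda=\frac12+y\partial_y$, $V=Q^4$ and $m=\int y^2Q^2$. The space of real even Schwartz functions is $\mathcal S$. ``Rapidly decreasing'' includes all derivatives. We fix a smooth even function $\Theta$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

Let $\Sigma^k=H^k\cap L^2(x^{2k}dx)$ for $k\ge1$. This space is an algebra, the free flow acts continuously on it, and $\|f(u)\|_{\Sigma^k}\lesssim\|u\|_{L^\infty}^4\|u\|_{\Sigma^k}$. Hence $H^1$ solutions with data in $\Sigma^k$ are continuous with values in $\Sigma^k$. We set
\[
\|h\|_s=\|h\|_{H^1}+s^{-1}\|yh\|_{L^2},
\]
and write $h=O_s(\alpha)$ when $\|h\|_s\lesssim\alpha$. Throughout, $s\ge s_0$ with $s_0$ large. Implicit constants may depend on $\delta$, but not on $s$, $s_0$, $\lambda$, $\gamma$ or $n$. A dot denotes the total derivative in $s$.

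\section{The linearized problem}

\subsection{The operators}
Let $L_+=-\partial_y^2+1-5V$ and $L_-=-\partial_y^2+1-V$. Direct computation gives
\begin{equation}\label{null}
L_-Q=0,\quad L_+\Lambda Q=-2Q,\quad L_-(y^2Q)=-4\Lambda Q,\quad \la\Lambda Q,y^2Q\ra=-m .
\end{equation}
We use Weinstein's coercivity estimate \cite{W85}; see also \cite[Lemma 2.2]{CGNT}. For real even $h_1,h_2\in H^1$ with $\la h_1,y^2Q\ra=\la h_2,Q\ra=0$, and a fixed $\zeta>0$,
\begin{equation}\label{coer}
\la L_+h_1,h_1\ra+\la L_-h_2,h_2\ra\ge\zeta\|h_1+ih_2\|_{H^1}^2-\zeta^{-1}\la h_1,Q\ra^2 .
\end{equation}

\subsection{The threshold system}
For real functions $A,B$, put
\[
\mathcal M(A,B)=\bigl(A''+V(3A+2B),\ B''-2B+V(2A+3B)\bigr).
\]
If $\mathcal M(A,B)=(F_1,F_2)$, then
\begin{equation}\label{pm}
L_+(A+B)=A-B-(F_1+F_2),\qquad L_-(A-B)=A+B-(F_1-F_2).
\end{equation}
The next lemma is proved in the appendix.

\begin{lemma}\label{sign}
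Let $(A,B)$ be an even solution of $\mathcal M(A,B)=0$. Assume that $B$ and $A-\beta y-\alpha$ are rapidly decreasing as $y\to+\infty$, with $\alpha,\beta\ge0$. Then $A=B=0$.
\end{lemma}

\begin{lemma}\label{ode}
There are a constant $c<0$ and smooth real even functions $\phi,\psi,\phi_1,\psi_1$ such that
\begin{equation}\label{sys}
\mathcal M(\phi,\psi)=0,\qquad \mathcal M(\phi^3+\phi_1,\psi_1)=(6\phi,-6\psi),
\end{equation}
and $\psi$, $\psi_1$, $\phi_1'$, $\phi-|y|-c$ are rapidly decreasing at infinity. With $\Pi=3\phi^2+4\phi\psi+3\psi^2$, they satisfy
\begin{gather}
\int(\phi+\psi)Q=\int(\phi-\psi)\Lambda Q=\int(\phi^3+\phi_1+\psi_1)Q=0,\label{orth}\\
\int\Bigl(\phi'^2-1+\psi'^2+\frac12yV'\Pi\Bigr)=c .\label{poho}
\end{gather}
\end{lemma}

\begin{proof}
Let $(A,B)$ be even with $\mathcal M(A,B)\in\mathcal S^2$. The limiting system at infinity has exponents $0$ and $\pm\sqrt2$, so $A$, $B$ and their derivatives are $O(e^{2y})$ as $y\to+\infty$. Since $V=O(e^{-4y})$, the functions $A''$ and $B''-2B$ are rapidly decreasing. Up to rapidly decreasing terms, we therefore have $A=\beta y+\alpha$ and $B=\beta'e^{\sqrt2y}$ at $+\infty$.

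The even solutions of $\mathcal M(A,B)=0$ form a plane. On it, the linear map $(A,B)\mapsto(\beta,\beta')$ is injective by Lemma \ref{sign}, hence bijective. Let $(\phi,\psi)$ be the preimage of $(1,0)$, and let $c$ be the corresponding $\alpha$. Lemma \ref{sign} gives $c<0$.

Next, $(6\phi,-6\psi)-\mathcal M(\phi^3,0)$ belongs to $\mathcal S^2$. Take any even solution with this right-hand side, and subtract the homogeneous solution with the same $(\beta,\beta')$. This gives $(\phi_1,\psi_1)$.

The identities \eqref{orth} follow, in the order listed, from \eqref{pm} and \eqref{null}. Finally, $\mathcal I=\phi'^2+\psi'^2-2\psi^2+V\Pi$ satisfies $\mathcal I'=V'\Pi$, and so
\[
(\phi\phi'+\psi\psi'+y\mathcal I-2y)'=2(\phi'^2-1+\psi'^2)+yV'\Pi .
\]
The function in parentheses on the left tends to $\pm c$ at $\pm\infty$. This proves \eqref{poho}.
\end{proof}

We set $\kappa=c/2$ and $\mu=4c/m$. (Our $c$ is the constant $c_1$ of \cite{MN}, where $\kappa$ is defined as $-c_1/2$. The difference comes from the sign given to the constant term of $\Lambda_3\psi_1$ in the proof of Lemma 2.3 there, and does not affect the statement.)

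\section{The approximate solution}

Put $\nabla=\partial_y-\frac{iy}{2s}$ and $K(v)=\frac12\|\nabla v\|_{L^2}^2-\int F(v)$. When $u$ and $v$ are related by \eqref{pc},
\begin{equation}\label{K}
\|\nabla v\|_{L^2}=|t|\,\|\partial_xu\|_{L^2},\qquad K(v)=s^{-2}E(u).
\end{equation}
The operator $\nabla$ is skew-adjoint, and $\|\nabla h\|_{L^2}\le\|h\|_s$.

\subsection{The radiation}
Define
\[
r_*(x)=\Theta(x/\delta)(|x|+i\kappa x^2),\qquad z_0(x)=\sgn(x)e^{-i\kappa|x|}r_*(x).
\]
The function $r_*$ has the properties required in Theorem \ref{thm}. Since
\[
e^{-i\kappa x}(x+i\kappa x^2)=x+\tfrac12\kappa^2x^3+O(x^4),
\]
the odd function $z_0$ belongs to $\Sigma^4$, and $z_0'(0)=1$. Let $z$ be the solution of \eqref{nls} near $t=0$ with $z(0)=z_0$. It is odd, continuous in $\Sigma^4$ and $\mathcal C^1$ in $\Sigma^2$. In particular $x^2z$, $xz_x$, $z_t$, $z_{tx}$ and $\partial_x^jz$ for $j\le3$ are bounded. We set
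\[
w(s,y)=s^{-\frac12}e^{\frac{iy^2}{4s}}z\Bigl(-\frac1s,\frac ys\Bigr),\qquad W(s,y)=w(s,\phi(y)),
\]
so that $w$ solves \eqref{nls} and $W$ is even. We also set
\[
g(s)=s^{-\frac32}z_x\Bigl(-\frac1s,0\Bigr),\qquad k(s)=\frac i4s^{-\frac52},\qquad \rho=\min\bigl(s^{-\frac12},s^{-\frac32}\la y\ra\bigr).
\]
Oddness gives $|\partial_x^j(z-xz_x(t,0))|\lesssim|x|^{3-j}$ for $j\le3$. Together with the bounds on $z$, this yields
\begin{gather}
g=s^{-\frac32}+O(s^{-\frac52}),\qquad \dot g=6ik+O(s^{-\frac72}),\label{g}\\
|\partial_y^j(w-gy-ky^3)|\lesssim s^{-\frac72}\la y\ra^6\qquad(0\le j\le3),\label{taylor}\\
|W|+|\partial_yW|+|\partial_sW|\lesssim\rho,\qquad \|W\|_s\lesssim1 .\label{W}
\end{gather}

\begin{lemma}\label{rad}
The image of $W$ under \eqref{pc} converges to $r_*$ in $L^2$ as $t\uparrow0$. Moreover,
\begin{gather}
\|\nabla W\|_{L^2}\lesssim s^{-1},\qquad \|\nabla^2W-s^{-\frac32}\phi''\|_{L^2}\lesssim s^{-2},\label{DW}\\
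K(W)=\frac{E(r_*)}{s^2}+\frac1{s^3}\Bigl(\frac12\int(\phi'^2-1)-2c\Bigr)+O(s^{-4}).\label{KW}
\end{gather}
\end{lemma}

\begin{proof}
The image of $W$ is $e^{i(\phi(y)^2-y^2)/4s}z(t,\phi(y)/s)$ with $y=sx$. It is $O(\la x\ra^{-2})$ and tends pointwise to $e^{i\kappa|x|}z_0(|x|)=r_*(x)$. This proves the first claim.

Let $\omega=\frac12(\phi\phi'-y)$, so that $\omega-\kappa\sgn y$ is rapidly decreasing at infinity. With $z$ and its derivatives evaluated at $(t,\phi(y)/s)$,
\begin{align*}
e^{-\frac{i\phi^2}{4s}}\nabla W&=s^{-\frac32}(\phi'z_x+i\omega z),\\
e^{-\frac{i\phi^2}{4s}}\nabla^2W&=s^{-\frac32}(\phi''z_x+i\omega'z)+s^{-\frac52}(\phi'^2z_{xx}+2i\omega\phi'z_x-\omega^2z).
\end{align*}
Here $z$, $z_x$ and $z_{xx}$ have $L^2(dy)$ norm $O(s^{1/2})$, and $|z|+|z_x-1|\lesssim\la y\ra/s$. This gives \eqref{DW}.

We have $s^3K(W)=\int\bigl(\frac12|\phi'z_x+i\omega z|^2-F(z)\bigr)dy$. Replacing $(\phi,\phi',\omega)$ by $(|y|+c,\sgn y,\kappa\sgn y)$ lowers this integral by $\frac12\int(\phi'^2-1)+O(s^{-1})$. Thus, with $\mathsf e=\frac12|z_x+i\kappa z|^2-F(z)$ regarded as a function of $(t,x)$,
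\[
K(W)=\frac2{s^2}\int_{c/s}^\infty\mathsf e\,dx+\frac1{2s^3}\int(\phi'^2-1)+O(s^{-4}).
\]
On the one hand, $2\int_{c/s}^0\mathsf e\,dx=-c/s+O(s^{-2})$. On the other hand,
\[
2\int_0^\infty\mathsf e\,dx=E(z)+\frac{\kappa^2}2\|z\|_{L^2}^2+c\,\Im\int_0^\infty\bar zz_x\,dx ,
\]
and this equals $E(r_*)$ at $t=0$. The first two terms are conserved. Since $z(t,0)=0$,
\[
\frac d{dt}\Im\int_0^\infty\bar zz_x=-2\Re\int_0^\infty\overline{(z_{xx}+f(z))}\,z_x=|z_x(t,0)|^2=1+O(|t|).
\]
Hence $2\int_0^\infty\mathsf e\,dx=E(r_*)-c/s+O(s^{-2})$, and \eqref{KW} follows.
\end{proof}

\subsection{Definition and error}
In this subsection $s$, $\lambda$ and $\gamma$ are independent variables, with $|\lambda-1|\le s^{-3/4}$. Let
\[
Q_\lambda=\lambda^{-\frac12}Q(y/\lambda),\quad \phi_\lambda=\lambda\phi(y/\lambda),\quad \psi_\lambda=\lambda\psi(y/\lambda),\quad \chi=\Theta(y/\sqrt s).
\]
The approximate solution is
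\begin{gather*}
U=R+W+Z,\qquad R=e^{i\gamma}Q_\lambda,\qquad Z=\chi Z_0+e^{2i\gamma}Z_2,\\
Z_0=g(\phi_\lambda-\phi)+k\phi_1,\qquad Z_2=\bar g\psi_\lambda+\bar k\psi_1 .
\end{gather*}
Its error is $\mathcal E=\mathcal DU+f(U)$, where $\mathcal D=i\partial_s+i\lambda^{-2}\partial_\gamma+\partial_y^2$.

\begin{proposition}\label{app}
The function $Z$ and its first derivatives in $s,\lambda,\gamma,y$ are $O(s^{-3/2})$ in $L^\infty$. Moreover,
\begin{gather}
Z=s^{-\frac32}e^{2i\gamma}\psi+O_s(s^{-2}),\qquad \|\partial_\lambda Z\|_s+\|\partial_\gamma Z\|_s\lesssim s^{-\frac54},\label{Z}\\
|\la W+Z,R\ra|\lesssim s^{-3},\qquad |\la W+Z,i\Lambda R\ra|\lesssim s^{-\frac52},\label{WZ}\\
\|\mathcal E\|_s\lesssim s^{-3}.\label{err}
\end{gather}
\end{proposition}

\begin{proof}
We have $\partial_\lambda\phi_\lambda=(\phi-y\phi')(y/\lambda)$ and $\phi-y\phi'-c\in\mathcal S$. Therefore each of $s^{9/4}Z_0$, $s^{13/4}\partial_sZ_0$ and $s^{3/2}\partial_\lambda Z_0$ is a bounded constant plus a function bounded in the Schwartz class. Also $\chi=O_s(s^{1/4})$, while $\partial_s\chi$ and $\partial_y^2\chi$ are $O_s(s^{-3/4})$. The product of a Schwartz function with $1-\chi$ or $\partial_y\chi$ is $O_s(s^{-j})$ for every $j$. The $L^\infty$ bounds and \eqref{Z} follow.

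Let $T=g\phi+k\phi^3$. By \eqref{taylor},
\[
W+Z=T+Z_0+e^{2i\gamma}Z_2+O(s^{-\frac72}\la y\ra^6),\qquad T+Z_0=g\phi_\lambda+k(\phi^3+\phi_1).
\]
Take the scalar products with $R$ and $i\Lambda R$. The terms in $g$ vanish by the first two identities in \eqref{orth}. By the third, the term in $k$ in $\la W+Z,R\ra$ is $O(|k||\lambda-1|)$. This proves \eqref{WZ}.

Write $\equiv$ for equality up to $O_s(s^{-3})$. Each monomial of $N(R,W+Z)-f(W+Z)$ contains at least one factor $R$ and at least two factors $W+Z$, up to conjugation. So this difference is $O_s(s^{-3})$ by \eqref{W}. Also $\|f(W+Z)-f(W)\|_s\lesssim s^{-2}\|Z\|_s\lesssim s^{-7/2}$. Since $\mathcal DR+f(R)=0$, we obtain
\[
\mathcal E\equiv\bigl(\mathcal DW+f(W)\bigr)+\mathcal DZ+f'(R)(W+Z).
\]
Because $w$ solves \eqref{nls}, the first term is $(\phi'^2-1)w_{yy}(s,\phi)+\phi''w_y(s,\phi)$, whose coefficients lie in $\mathcal S$. Using \eqref{g}, \eqref{taylor} and the bounds on $\chi$ and $Z_0$, we find
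\begin{align*}
\mathcal DW+f(W)&\equiv T''-6k\phi,\\
\mathcal DZ&\equiv Z_0''+e^{2i\gamma}\bigl(Z_2''-2\lambda^{-2}Z_2+6\bar k\psi\bigr),\\
f'(R)(W+Z)&\equiv Q_\lambda^4\bigl(3(T+Z_0)+2\bar Z_2\bigr)+e^{2i\gamma}Q_\lambda^4\bigl(2\overline{(T+Z_0)}+3Z_2\bigr).
\end{align*}
Add these three lines. The coefficients of $g$ and $\bar ge^{2i\gamma}$ are the components of $\lambda^{-1}\mathcal M(\phi,\psi)(y/\lambda)$, so they vanish. The coefficients of $k$ and $\bar ke^{2i\gamma}$ vanish for $\lambda=1$ by \eqref{sys}, so they are $O_s(|\lambda-1|)$. Since $|k||\lambda-1|\le s^{-3}$, this proves \eqref{err}.
\end{proof}

\section{Modulation}

\subsection{Decomposition and bootstrap bounds}\label{S:boot}
Let $v\in\mathcal C(I,\Sigma^1)$ be an even solution of \eqref{nls} on an interval $I\subset[s_0,\infty)$. We say that $v$ is \emph{trapped} on $I$ if there are $\mathcal C^1$ functions $\lambda(s)$, $\gamma(s)$ such that $h=v-U(s,\lambda,\gamma)$ satisfies
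\begin{gather}
\la h,y^2R\ra=\la h,iR\ra=0,\label{oc}\\
\|h\|_s\le s^{-\frac74},\qquad|\lambda-1|\le s^{-\frac34}.\label{boot}
\end{gather}
We have $\partial_\lambda R=-\lambda^{-1}\Lambda R$ and $\partial_\gamma R=iR$. By \eqref{null} and \eqref{Z}, the matrix of scalar products of $(\partial_\lambda U,\partial_\gamma U)$ with $(y^2R,iR)$ is
\begin{equation}\label{jac}
\operatorname{diag}\bigl(\lambda m,\|Q\|_{L^2}^2\bigr)+O(s^{-\frac54}).
\end{equation}
So if \eqref{oc} and \eqref{boot} hold at one time, the implicit function theorem gives $\mathcal C^1$ parameters satisfying \eqref{oc} at nearby times.

Let $v$ be trapped and put $\nu=\dot\gamma-\lambda^{-2}$. Then
\begin{equation}\label{eqh}
\dot h=i\bigl(\partial_y^2h+f(U+h)-f(U)\bigr)+\Psi,\qquad\Psi=i\mathcal E-\dot\lambda\,\partial_\lambda U-\nu\,\partial_\gamma U .
\end{equation}
Differentiating \eqref{oc} and using \eqref{err} and \eqref{jac}, we get $|\dot\lambda|+|\nu|\lesssim(1+|\dot\lambda|+|\nu|)\|h\|_{L^2}+s^{-3}$. Hence
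\begin{equation}\label{mod}
|\dot\lambda|+|\nu|\lesssim\|h\|_{L^2}+s^{-3}\lesssim s^{-\frac74},\qquad\Psi=\frac{\dot\lambda}\lambda\Lambda R-i\nu R+O_s(s^{-3}).
\end{equation}
By \eqref{null}, the symmetric operator $\mathcal L=-\partial_y^2+\lambda^{-2}-f'(R)$ satisfies
\begin{equation}\label{nullL}
\mathcal L(iR)=0,\qquad\mathcal L\Lambda R=-2\lambda^{-2}R,\qquad\mathcal L(iy^2R)=-4i\Lambda R .
\end{equation}

\subsection{The equation for the scale}
Put $\eps=v-R=W+Z+h$ and
\[
a=\la\eps,R\ra,\qquad q=\la\eps,i\Lambda R\ra,\qquad P=\frac m2\lambda^2+\la\eps,y^2R\ra .
\]
Under \eqref{boot}, the estimates \eqref{taylor}, \eqref{W} and \eqref{Z} give
\begin{equation}\label{eps}
|\eps|\lesssim s^{-\frac32}\la y\ra,\qquad\eps=s^{-\frac32}(\phi+e^{2i\gamma}\psi)+O(s^{-\frac74}\la y\ra^6).
\end{equation}
In particular $P=\frac m2\lambda^2+O(s^{-3/2})$. Write $e^{-i\gamma}\eps=\eps_1+i\eps_2$. Then
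\[
5\eps_1^2+\eps_2^2=s^{-3}\Pi_\gamma+O(s^{-\frac{13}4}\la y\ra^7),\qquad\Pi_\gamma=\Pi+2(\phi^2+3\phi\psi+\psi^2)\cos2\gamma .
\]
The quadratic part of $\Re(e^{-i\gamma}N(R,\eps))$ is $2Q_\lambda^3(5\eps_1^2+\eps_2^2)$, and $2Q^3\Lambda Q=V+\frac12yV'$. Therefore
\begin{align}
\la f'(R)\eps,\eps\ra&=s^{-3}\int V\Pi_\gamma+O(s^{-\frac{13}4}),\label{quad1}\\
\la N(R,\eps),\Lambda R\ra&=s^{-3}\int\Bigl(V+\frac12yV'\Bigr)\Pi_\gamma+O(s^{-\frac{13}4}).\label{quad2}
\end{align}
Let $u$ be the image of $v$ under \eqref{pc}, and define the \emph{constant}
\[
e=E(u)-E(r_*)-\frac m8 .
\]

\begin{lemma}\label{en}
At any time at which \eqref{boot} holds,
\begin{equation}\label{a}
\frac a{\lambda^2}=\frac{P-\frac m2-4e}{4s^2}+\frac qs+\frac{\Omega(\gamma)}{s^3}+O(s^{-\frac{13}4}),
\end{equation}
where $\Omega(\gamma)=\frac12\int(\phi'^2-1+\psi'^2-V\Pi_\gamma)-2c+\cos2\gamma\int\phi'\psi'$.
\end{lemma}

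\begin{proof}
We have $K(R)=m\lambda^2/(8s^2)$ and
\[
-\nabla^2R-f(R)=-\lambda^{-2}R+\frac is\Lambda R+\frac{y^2}{4s^2}R .
\]
Expand $K(R+\eps)$. By \eqref{eps}, the monomials with a factor $R$ and at least three factors $\eps$ contribute $O(s^{-9/2})$. Thus
\[
K(v)=\frac P{4s^2}+\frac qs-\frac a{\lambda^2}-\frac12\la f'(R)\eps,\eps\ra+K(\eps)+O(s^{-\frac92}).
\]
Next, $\eps=W+\xi$ with $\xi=s^{-3/2}e^{2i\gamma}\psi+O_s(s^{-7/4})$. By \eqref{W}, we have $|\int F(\eps)-\int F(W)|\lesssim s^{-2}\|\xi\|_{L^2}\lesssim s^{-7/2}$. Hence, by \eqref{DW},
\begin{align*}
K(\eps)&=K(W)-\la\nabla^2W,\xi\ra+\frac12\|\nabla\xi\|_{L^2}^2+O(s^{-\frac72})\\
&=K(W)+s^{-3}\Bigl(\cos2\gamma\int\phi'\psi'+\frac12\int\psi'^2\Bigr)+O(s^{-\frac{13}4}).
\end{align*}
It remains to insert \eqref{K}, \eqref{KW} and \eqref{quad1}.
\end{proof}

\begin{proposition}\label{euler}
There is a constant $d\in\R$ such that, for every trapped solution, the functions
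\[
X=P-\frac m2-4e-\frac{2c}s,\qquad Y=q-\frac c{2s^2}-\frac{d\sin2\gamma}{2s^3}
\]
satisfy
\begin{equation}\label{XY}
\frac d{ds}\Bigl(\frac Xs+2Y\Bigr)=O(s^{-\frac{13}4}),\qquad\frac d{ds}\Bigl(\frac X{s^2}+\frac{4Y}s\Bigr)=O(s^{-\frac{17}4}).
\end{equation}
\end{proposition}

\begin{proof}
The equation for $\eps$ is
\[
-i\dot\eps=\lambda^{-2}\eps-\mathcal L\eps+N(R,\eps)-\nu R-i\frac{\dot\lambda}\lambda\Lambda R .
\]
Let $\Phi$ be $\Lambda R$ or $-iy^2R$. In both cases $\la R,\Phi\ra=0$. Also $\la\eps,i\dot\Phi\ra=-\lambda^{-2}\la\eps,\Phi\ra+O(s^{-13/4})$ by \eqref{mod} and \eqref{eps}. Therefore
\[
\frac d{ds}\la\eps,i\Phi\ra=-\la\eps,\mathcal L\Phi\ra+\la N(R,\eps),\Phi\ra-\frac{\dot\lambda}\lambda\la i\Lambda R,\Phi\ra+O(s^{-\frac{13}4}).
\]
By \eqref{nullL}, \eqref{quad2} and $\la\Lambda R,y^2R\ra=-m\lambda^2$, the two choices of $\Phi$ give
\[
\dot q=\frac{2a}{\lambda^2}+s^{-3}\int\Bigl(V+\frac12yV'\Bigr)\Pi_\gamma+O(s^{-\frac{13}4}),\qquad\dot P=-4q+O(s^{-3}).
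\]
Substitute \eqref{a} in the first equation. By \eqref{poho}, there is a constant $d$ such that
\[
2\Omega(\gamma)+\int\Bigl(V+\frac12yV'\Bigr)\Pi_\gamma=c-4c+d\cos2\gamma .
\]
Hence
\[
\dot q=\frac{P-\frac m2-4e}{2s^2}+\frac{2q}s+\frac{-3c+d\cos2\gamma}{s^3}+O(s^{-\frac{13}4}).
\]
Since $\dot\gamma=1+O(s^{-3/4})$, the system becomes
\[
\dot X=-4Y+O(s^{-3}),\qquad\dot Y=\frac X{2s^2}+\frac{2Y}s+O(s^{-\frac{13}4}),
\]
and \eqref{XY} follows.
\end{proof}

\section{The energy estimate}

\begin{proposition}\label{energy}
Let $v\in\mathcal C([s_1,n],\Sigma^3)$ be trapped on $[s_1,n]$. Assume that $\|h(n)\|_n\lesssim n^{-2}$ and that $|\la h,R\ra|\lesssim s^{-3}$ on $[s_1,n]$. Then $\|h\|_s\lesssim s^{-15/8}$ on $[s_1,n]$.
\end{proposition}

\begin{proof}
Set
\begin{gather*}
\mathcal H=\frac12\int\bigl(|\partial_yh|^2+\lambda^{-2}|h|^2\bigr)-\int\bigl(F(U+h)-F(U)-\Re(f(U)\bar h)\bigr),\\
G=-\partial_y^2h+\lambda^{-2}h-f(U+h)+f(U).
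\end{gather*}
Since $|U-R|+|h|\lesssim\rho$, we have
\begin{equation}\label{lin}
|G-\mathcal Lh|\lesssim(|R|^3+\rho^3)\rho\,|h|\lesssim s^{-\frac32}|h| .
\end{equation}
The same bound with $\theta h$ in place of $h$, integrated over $\theta\in[0,1]$, gives $2\mathcal H=\la\mathcal Lh,h\ra+O(s^{-3/2}\|h\|_{L^2}^2)$. By \eqref{oc} and a rescaling of \eqref{coer},
\begin{equation}\label{Hlow}
\|h\|_{H^1}^2\lesssim|\mathcal H|+s^{-6}.
\end{equation}

Equation \eqref{eqh} reads $\dot h=-iG+i\lambda^{-2}h+\Psi$. The identities $\la f(U+h),i(U+h)\ra=0$ and $f'(U)(iU)=if(U)$ give $\la G,ih\ra=\la N(U,h),iU\ra$. Consequently
\[
\dot{\mathcal H}=\la G,\Psi\ra-\frac{\dot\lambda}{\lambda^3}\|h\|_{L^2}^2-\la N(U,h),\dot U-i\lambda^{-2}U\ra .
\]
By \eqref{W}, Proposition \ref{app} and \eqref{mod}, we have $|\dot U-i\lambda^{-2}U|\lesssim\rho$. Also $|N(U,h)|\lesssim(|R|^3+\rho^3)|h|^2$. So the last two terms are $O(s^{-3/2}\|h\|_{L^2}^2)=O(s^{-5})$. By \eqref{mod}, \eqref{nullL} and \eqref{lin},
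\[
\la G,\Psi\ra=-\frac{2\dot\lambda}{\lambda^3}\la h,R\ra+O(s^{-3}\|h\|_{H^1})=O(s^{-\frac{19}4}).
\]
Integrating from $n$, where $\mathcal H=O(n^{-4})$, gives $|\mathcal H|\lesssim s^{-15/4}$. By \eqref{Hlow}, $\|h\|_{H^1}\lesssim s^{-15/8}$.

Finally, take the scalar product of \eqref{eqh} with $y^2h$. Since $|f(U+h)-f(U)|\lesssim(|R|^4+s^{-2})|h|$, we get from \eqref{mod} and \eqref{boot}
\[
\Bigl|\frac d{ds}\|yh\|_{L^2}\Bigr|\lesssim\|h\|_{H^1}+s^{-2}\|yh\|_{L^2}+\|y\Psi\|_{L^2}\lesssim s^{-\frac{15}8}.
\]
Hence $\|yh\|_{L^2}\lesssim s^{-7/8}$, which completes the proof.
\end{proof}

\section{Uniform estimates}

For a large integer $n$, we prescribe data at $s=n$. Take
\[
\lambda(n)^2=1+\frac\mu n,\qquad\gamma(n)=n-\mu\log n .
\]
The functions $R$, $y^2R$, $iR$, $i\Lambda R$ have a uniformly invertible Gram matrix. We let $h(n)$ be their unique real linear combination for which \eqref{oc} holds and
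\[
q(n)=\frac c{2n^2},\qquad a(n)=\frac{c+\Omega(\gamma(n))}{n^3}.
\]
By \eqref{WZ}, $\|h(n)\|_n\lesssim n^{-2}$. Let $v_n$ be the solution of \eqref{nls} with $v_n(n)=U+h(n)$. It is even and continuous in $\Sigma^3$.

\begin{proposition}\label{unif}
There is $s_0$ such that, for all large $n$, the solution $v_n$ exists and is trapped on $[s_0,n]$, and
\begin{equation}\label{final}
\bigl\|v_n(s)-e^{i(s-\mu\log s)}Q-W(s)\bigr\|_s\lesssim s^{-\frac14}\qquad(s_0\le s\le n).
\end{equation}
\end{proposition}

\begin{proof}
At $s=n$ the inequalities \eqref{boot} are strict, and $P(n)=\frac m2+\frac{2c}n+O(n^{-3/2})$. Inserting the values of $a(n)$ and $q(n)$ in \eqref{a}, we find $e=O(n^{-5/4})$. Thus
\[
X(n)=O(n^{-\frac54}),\qquad Y(n)=O(n^{-3}).
\]
Suppose that $v_n$ is trapped on $[s_1,n]$, with $s_1\ge s_0$. Integrating \eqref{XY} from $n$ gives
\[
\frac Xs+2Y=O(s^{-\frac94}),\qquad\frac X{s^2}+\frac{4Y}s=O(s^{-\frac{13}4}).
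\]
Hence $|X|+s|Y|\lesssim s^{-5/4}$, and therefore
\begin{equation}\label{lam}
\lambda^2=1+\frac\mu s+O(s^{-\frac54}),\qquad q=O(s^{-2}).
\end{equation}
Now \eqref{a} gives $a=O(s^{-3})$, and \eqref{WZ} gives $\la h,R\ra=O(s^{-3})$. Proposition \ref{energy} applies, so that
\[
\|h\|_s\lesssim s^{-\frac{15}8},\qquad|\lambda-1|\lesssim s^{-1}.
\]
For $s_0$ large, independently of $n$, these bounds improve \eqref{boot} by a factor $\frac12$. Trapped solutions are bounded in $H^1$. By continuity and the implicit function theorem, $v_n$ therefore exists and is trapped on all of $[s_0,n]$.

By \eqref{mod} and \eqref{lam}, $\dot\gamma=1-\mu/s+O(s^{-5/4})$. Integrating from $n$ gives $\gamma=s-\mu\log s+O(s^{-1/4})$. Together with \eqref{Z} and \eqref{boot}, this proves \eqref{final}.
\end{proof}

\section{Proof of the theorem}

\subsection{Passing to the limit}
By \eqref{final} and \eqref{W}, the sequence $(v_n)$ is bounded in $\Sigma^1$ on each interval $[s_0,s_1]$. A subsequence of $(v_n(s_0))$ therefore converges in $L^2$. Since the $v_n$ are bounded in $L^\infty$,
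\[
\Bigl|\frac d{ds}\|v_n-v_{n'}\|_{L^2}\Bigr|\lesssim\|v_n-v_{n'}\|_{L^2}.
\]
So this subsequence converges in $\mathcal C([s_0,s_1],L^2)$ for every $s_1$. The limit $v$ solves \eqref{nls} and is locally bounded in $\Sigma^1$. By uniqueness, $v\in\mathcal C([s_0,\infty),\Sigma^1)$. By weak lower semicontinuity, $v$ satisfies \eqref{final} for all $s\ge s_0$.

Let $u$ be the image of $v$ under \eqref{pc}. It is a solution of \eqref{nls} in $\mathcal C([-\tau,0),H^1)$, with $\tau=1/s_0$. By \eqref{K}, \eqref{DW} and \eqref{final},
\[
|t|\,\|\partial_xu(t)\|_{L^2}=\|\nabla v(s)\|_{L^2}\to\|Q'\|_{L^2}.
\]
This is \eqref{thm0}, and it shows that $u$ blows up at time $0$.

The image of $e^{i(s-\mu\log s)}Q$ is $|t|^{i\mu}S(t)$. So \eqref{final} and Lemma \ref{rad} give $u(t)-|t|^{i\mu}S(t)\to r_*$ in $L^2$. The two limits in \eqref{thm1} agree because $\|(e^{-iy^2/4s}-1)Q\|_{L^2}\to0$. Theorem \ref{thm} is proved. \qed

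\subsection{The logarithm is forced}
The following statement supports Remark \ref{rk:phase}. It is not needed for the theorem.

\begin{proposition}\label{rigid}
Let $v$ be any solution trapped on $[s_0,\infty)$, and let $u$ be its image under \eqref{pc}. Then $\gamma(s)-s+\mu\log s$ has a finite limit, and $u(t)-S(t)$ has no limit in $L^2$ as $t\uparrow0$.
\end{proposition}

\begin{proof}
Here $X$ is bounded and $Y\to0$. We can therefore integrate \eqref{XY} from $+\infty$, and we get $X=O(s^{-5/4})$. Since $P\to m/2$, it follows that $e=0$. So \eqref{lam} holds for $\lambda$, and $\dot\gamma=1-\mu/s+O(s^{-5/4})$. This proves the first claim.

By Lemma \ref{rad}, $u-S=(e^{i(\gamma-s)}-1)S+r_*+o(1)$ in $L^2$. The first term on the right tends weakly to $0$. Its norm does not tend to $0$, because $\gamma-s$ is continuous and tends to $+\infty$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{sign}}

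Let $\sigma=\sech^2(2y)$, $\theta=\tanh(2y)$ and $D=\partial_y+\theta=Q\partial_yQ^{-1}$. Then
\[
L_-=D^*D,\qquad L_+=D^*D-12\sigma,\qquad DD^*=-\partial_y^2+1+\sigma .
\]
We use the identity $DL_+D^*=D^*L_-D$ of \cite[Section 3.4]{CGNT}; it is applied in a related way in \cite{Ma}. To check it, let $H=-\partial_y^2+\theta^2$, so that $DD^*=H+2\sigma$ and $D^*D=H-2\sigma$. The difference of the two sides is
\[
4(H\sigma+\sigma H)-12D\sigma D^*+4D^*\sigma D=-4\sigma''-16(\sigma\theta)',
\]
which vanishes because $\sigma'=-4\sigma\theta$. Composing with $D$ on both sides gives $D^2L_+L_-=DD^*L_-D^2$.

By \eqref{pm}, $L_+L_-(A-B)=A-B$. Hence the even functions $p_1=D^2(A-B)$ and $p_2=L_-p_1$ satisfy $DD^*p_2=p_1$. Put $\tilde A=\frac12(p_1+p_2)$ and $\tilde B=\frac12(p_1-p_2)$. Then
\begin{equation}\label{coop}
-\tilde A''=\sigma(\tilde A+2\tilde B),\qquad(-\partial_y^2+2-\sigma)\tilde B=2\sigma\tilde A .
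\end{equation}
The functions $\tilde B$ and $\tilde A-\ell$ are rapidly decreasing at infinity, where $\ell=\beta|y|+\alpha+2\beta$.

For a continuous even function $p$ with $|p|\lesssim\la y\ra$, set
\[
\mathcal Gp=(-\partial_y^2+2-\sigma)^{-1}(2\sigma p),\qquad\mathcal Tp(y)=\int_{|y|}^\infty(y'-|y|)\,\sigma(y')\,(p+2\mathcal Gp)(y')\,dy' .
\]
Both operators preserve positivity, since $2-\sigma\ge1$. By \eqref{coop}, $\tilde B=\mathcal G\tilde A$ and $\tilde A=\ell-\mathcal T\tilde A$. We have
\[
\int_\R\sigma=1,\qquad\int_0^\infty y\sigma=\frac{\log2}4<\frac15,\qquad\int_0^\infty y^2\sigma=\frac{\pi^2}{96}<\frac18 .
\]
Suppose that $|p|\le1+|y|/2$. The Green function of $-\partial_y^2+2$ is at most $1/(2\sqrt2)$. Thus $2\sqrt2\,\|\mathcal Gp\|_{L^\infty}\le\frac{12}5+\|\mathcal Gp\|_{L^\infty}$, and so $\|\mathcal Gp\|_{L^\infty}\le\frac43$. It follows that
\[
\|\mathcal Tp\|_{L^\infty}\le\frac15\Bigl(1+\frac83\Bigr)+\frac1{16}<\frac45 .
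\]
So $\mathcal T$ is a contraction for the norm $\sup|p|/(1+|y|/2)$. Since $\alpha,\beta\ge0$, we have $0\le\ell(0)\le\ell\le\ell(0)(1+|y|/2)$, and hence $\mathcal T\ell\le\ell$. Therefore
\[
\tilde A=\sum_{j\ge0}\mathcal T^{2j}(\ell-\mathcal T\ell)\ge0,\qquad\tilde B=\mathcal G\tilde A\ge0 .
\]
By \eqref{coop}, $\tilde A$ is concave on $\R$. Being nonnegative, it is constant, and \eqref{coop} then forces $\tilde A=\tilde B=0$. Thus $D^2(A-B)=0$, so the even function $A-B$ is a multiple of $Q$. By \eqref{pm}, $A+B=L_-(A-B)=0$, and then $A-B=L_+(A+B)=0$. \qed

\end{document}
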